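\documentclass{jfm}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\la{\langle}
\def\ra{\rangle}
\def\dd{\,{\rm d}}
\def\eop{\hfill$\square$\medskip}

\title[Persistent derivative moments]{Persistent derivative moments of all odd
orders in stationary homogeneous shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\affiliation{}
\begin{document}
\maketitle

\begin{abstract}
Statistically stationary and homogeneous shear flows are constructed as exact
solutions of the three-dimensional Navier--Stokes equations, with Taylor
Reynolds number $R_\lambda\to\infty$. The volume force converges with all its
spatial derivatives, production equals dissipation, and the dissipation rate and
the shear parameter have finite positive limits. All even moments of the
velocity gradient become isotropic. Nevertheless, every odd moment of order
$n\ge3$ of the transverse derivative and of the spanwise vorticity tends to a
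non-zero limit, with the sign found in simulations. This violation of local
isotropy is not an effect of intermittency, and its onset can be postponed to any
odd order. If the force is only bounded in mean square, there are also flows with
asymptotically constant skewness and increasing moments for all $n\ge4$.
\end{abstract}

\section{Introduction}
A mean shear singles out directions in space, and it is an old question whether
the smallest scales of a flow remember them. According to Kolmogorov (1941) they
do not, however the large scales are driven, provided that the Reynolds number is
high. Lumley (1967) estimated the remaining anisotropy by assuming that it is
linear in the shear rate $S$. For velocity derivatives it is then of order
$S\tau_\eta\sim R_\lambda^{-1}$, where $\tau_\eta=(\nu/\epsilon)^{1/2}$ is formed
with the viscosity $\nu$ and the dissipation rate $\epsilon$.

The usual test employs the normalized moments
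\begin{equation}
S_n(G)=\frac{\la G^n\ra}{\la G^2\ra^{n/2}}\quad(n\mbox{ odd}),\qquad
K_n(G)=\frac{\la G^n\ra}{\la G^2\ra^{n/2}}\quad(n\mbox{ even})
\end{equation}
of the transverse derivative and of the spanwise vorticity of the fluctuation
${\bf u}'={\bf u}-Sy\,{\bf e}_x$,
\begin{equation}
\label{G}
G=\partial u'_x/\partial y\qquad\mbox{or}\qquad
G=-\omega_z=\partial u'_x/\partial y-\partial u'_y/\partial x\,.
\end{equation}
Isotropy requires $S_n=0$. Pumir \& Shraiman (1995) and Pumir (1996) computed a
skewness of order unity. Shen \& Warhaft (2000) measured
$S_3\sim R_\lambda^{-1/2}$, a constant $S_5$ and a growing $S_7$ up to
$R_\lambda\approx1000$. Schumacher (2001) maintained a stationary shear flow by a
volume force. For $59\le R_\lambda\le99$ he found approximate isotropy at second
order, a nearly constant skewness and increasing moments for $4\le n\le7$, and
described this as an apparent violation of local isotropy.

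Later work has shown that such growth need not be a true violation.
Intermittency inflates all moments that are normalized with the variance, and the
measured odd moments decay when they are compared with neighbouring even ones
(Biferale \& Vergassola 2001; Schumacher {\it et al.} 2003; Biferale \& Procaccia
2005). The full third order tensor was analysed by Pumir (2017), and fourth order
budgets by Tang {\it et al.} (2022). These studies rest on data at finite
$R_\lambda$ or on scaling hypotheses. On the rigorous side, Bru\`e \& De Lellis
(2023) and Cheskidov (2023) constructed forced flows whose dissipation survives
as $\nu\to0$. Those flows have no mean shear, and they are independent of one
coordinate, so that they are anisotropic already at second order. We know of no
earlier solutions with finite dissipation that become isotropic at second order
and provably fail to do so at higher orders.

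This paper provides such solutions. We consider
\begin{equation}
\label{ns}
\frac{\partial{\bf u}}{\partial t}+({\bf u}\cdot\nabla){\bf u}
=-\nabla p+\nu\nabla^2{\bf u}+{\bf f},\qquad\nabla\cdot{\bf u}=0
\end{equation}
in the whole space. A {\it stationary homogeneous shear flow} is a random smooth
solution with $\la{\bf u}\ra=Sy\,{\bf e}_x$ for which the one-time law of
$({\bf u}',p,{\bf f})$ is independent of time, and is invariant and ergodic under
translations. We write $q^2=\la|{\bf u}'|^2\ra$,
$\epsilon=\nu\la|\nabla{\bf u}'|^2\ra$, $P=-S\la u'_xu'_y\ra$,
$S^*=Sq^2/\epsilon$ and
$R_\lambda=\la(u'_x)^2\ra/[\nu\la(\partial u'_x/\partial x)^2\ra^{1/2}]$. The sign
$\asymp$ means that the ratio of the two sides stays between positive constants
as $\nu\to0$.

\begin{theorem}
Let $N\ge3$ be odd and let $S^*_\infty>2$. There are a shear rate $S>0$ and two
families, {\rm I} and {\rm A}, of stationary homogeneous shear flows, defined for
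all small $\nu$, with the following properties as $\nu\to0$.

{\rm(i)} The fluctuations ${\bf u}'$ are uniformly bounded. The forces of both
families converge to the same field, which is bounded with all its spatial
derivatives. For every derivative the error is uniformly
$O(R_\lambda^{-1}\ln R_\lambda)$.

{\rm(ii)} $P=\epsilon$, the quantities $\epsilon$ and $q^2$ have finite positive
limits, $S^*\to S^*_\infty$, and
$R_\lambda\asymp(S\tau_\eta)^{-1}\asymp\nu^{-1/2}$.

{\rm(iii)} All moment tensors $\la(\tau_\eta\nabla{\bf u}')^{\otimes n}\ra$
converge. In family {\rm I} every limit is isotropic. Family {\rm A} has the same
limits for all even $n$ and for all $n<N$.

{\rm(iv)} In family {\rm A}, for both choices of $G$ in {\rm(\ref{G})} and every
odd $n\ge N$,
\begin{equation}
\lim S_n(G)>0,\qquad\liminf\frac{\la G^n\ra}{\la|G|^n\ra}>0\,.
\end{equation}
\end{theorem}

\begin{theorem}
Let $S^*_\infty>2$, $n_0\ge3$ and $\beta>0$, with $\beta(n_0-3)<1$. There is a
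family of stationary homogeneous shear flows with property {\rm(ii)} and an
isotropic limit of $\la(\tau_\eta\nabla{\bf u}')^{\otimes2}\ra$, for which
$\la|{\bf u}'|^4\ra$ and every $\la|\nabla^m{\bf f}|^2\ra$ stay bounded and, for
all $n\ge3$ and both choices of $G$,
\begin{equation}
\label{growth}
S_n(G)\asymp R_\lambda^{\beta(n-n_0)},\qquad
K_n(G)\asymp1+R_\lambda^{\beta(n-n_0)}\,.
\end{equation}
\end{theorem}

The case $n_0=3$ is the pattern seen by Schumacher (2001), now for all orders and
for $R_\lambda\to\infty$. The case $n_0=5$, $\beta=1/4$ gives the odd order
trends of Shen \& Warhaft (2000). Theorem 1 makes the violation a true one, since
no normalization with even moments removes it. Both are existence theorems for a
specially chosen force. They do not determine the limit in a given wind tunnel or
simulation, a point to which we return at the end.

\section{Analytical model}
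The building block is a steady swirling vortex ring whose velocity oscillates
across nested tori, with amplitude of order one and wavelength of order
$\nu^{1/2}$. Related ideas are the short-wave instability of swirling rings
(Lifschitz \& Hameiri 1993), strongly nonlinear narrow vortices (Hall \& Lakin
1988; Deguchi 2023), expansions for large single-phase oscillations (Cheverry
2006) and flows confined to toroidal shells (Gavrilov 2019). An oscillation that
is even in its phase has no odd derivative moments. The main task is therefore to
sustain a sawtooth, like the ramps and cliffs of a passive scalar (Holzer \&
Siggia 1994), with a force that does not oscillate itself.

Let $(r,\phi,z)$ be cylindrical coordinates. In the meridional plane we introduce
coordinates $(\rho,\sigma)$ by
\begin{equation}
(r,z)={\bf X}(\rho,\sigma)=(2,0)+[1+\rho\,d_0(\sigma)](\cos\sigma,\sin\sigma),
\qquad|\rho|\le\rho_0\,,
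\end{equation}
where the periodic function $d_0>0$ and the small number $\rho_0$ are chosen
below. Coordinates used as subscripts on profile functions, on $r$ and on
${\bf X}$ denote derivatives. Put $\ell=|{\bf X}_\sigma|$, $d=1/|\nabla\rho|$,
${\bf t}={\bf X}_\sigma/\ell$ and ${\bf n}=d\,\nabla\rho$. The volume element is
$r\ell d\dd\rho\dd\sigma\dd\phi$, and $\ell=1$, $d=d_0$ at $\rho=0$. With a
constant $\kappa>0$ we define an envelope, a signed wavelength and a phase,
\begin{equation}
\label{phase}
\Lambda=\exp\Big(-\frac1{\rho_0^2-\rho^2}\Big),\qquad
h=\pm\Big(\frac{\nu}{\kappa\Lambda}\Big)^{1/2},\qquad
\theta=\int_0^\rho\frac{{\rm d}\rho}{h}\,.
\end{equation}
For functions $\chi$ and $\Gamma$ of $(\rho,\sigma,\theta)$ that are
$2\pi$-periodic in $\sigma$ and $\theta$, the field
\begin{equation}
\label{ansatz}
{\bf u}=\frac{\Psi_\rho{\bf X}_\sigma-\Psi_\sigma{\bf X}_\rho}{r\ell d}
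+\frac{\Lambda\Gamma}{r}\,{\bf e}_\phi,\qquad
\Psi=\int_0^\rho\Lambda\dd\rho+\Lambda h\,\chi(\rho,\sigma,\theta(\rho))
\end{equation}
is exactly solenoidal. To leading order in $h$,
\begin{equation}
\label{lead}
{\bf u}=\Lambda\Big(U{\bf t}+\frac\Gamma r{\bf e}_\phi\Big),\qquad
\nu^{1/2}\nabla{\bf u}=\pm\kappa^{1/2}\Lambda^{3/2}{\sf H},\qquad
{\sf H}=\frac1d\Big(U_\theta{\bf t}+\frac{\Gamma_\theta}r{\bf e}_\phi\Big)
\otimes{\bf n}\,,
\end{equation}
where $U=(1+\chi_\theta)/(rd)$ and
$(\nabla{\bf u})_{ij}=\partial u_i/\partial x_j$. To the same order, the
components of $({\bf u}\cdot\nabla){\bf u}-\nu\nabla^2{\bf u}$ along
${\bf e}_\phi$ and ${\bf t}$ are $\Lambda^2E_1/r$ and $\Lambda^2E_2$, with
\begin{equation}
\label{E}
E_1=D\Gamma-\frac{\kappa}{d^2}\Gamma_{\theta\theta},\quad
E_2=DU-\frac{\Gamma^2r_\sigma}{\ell r^3}-\frac{\kappa}{d^2}U_{\theta\theta},\quad
D=\frac{(1+\chi_\theta)\partial_\sigma-\chi_\sigma\partial_\theta}{r\ell d}\,.
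\end{equation}
The oscillating part of the component along ${\bf n}$ can be absorbed in the
pressure. We thus need $E=(E_1,E_2)$ to be independent of $\theta$.

In the von Mises variable $\xi=\theta+\chi$ one has $D=(U/\ell)\partial_\sigma$
and $d^{-1}\partial_\theta=rU\partial_\xi$. On each torus we take as the unknown
a periodic pair $Z=(\Gamma,B)(\sigma,\xi)$, where $B$ is a Bernoulli function.
The speed $U$ and a potential $\Pi(\sigma)$ are determined by
\begin{equation}
\label{U}
U=(2\Pi+2B-\Gamma^2/r^2)^{1/2}\,,
\end{equation}
\begin{equation}
\label{con}
\la1/(rU)\ra_\xi=d\,,
\end{equation}
where a subscript on the brackets denotes the average over a period. The left side
of (\ref{con}) has a negative derivative with respect to $\Pi$, so that $\Pi$ is
locally a smooth functional of $Z$. Condition (\ref{con}) ensures that
$\theta=\int_0^\xi{\rm d}\xi/(rdU)$ yields a periodic $\chi=\xi-\theta$. With
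$\nabla^\perp=(\partial_B,-\partial_\Gamma)$, taken at fixed $\Pi$, and an
arbitrary torque $F(\sigma)$, we set
\begin{equation}
\label{R}
\left.\begin{array}{c}
{\cal R}=\kappa^{-1}Z_\sigma-{\cal N},\qquad
{\cal N}=\ell\,({\cal V}+F\,\nabla^\perp U),\\[4pt]
{\cal V}=r^2(UZ_\xi)_\xi-\big(0,\;U(r^2U_\xi^2+\Gamma_\xi^2)\big)\,.
\end{array}\right\}
\end{equation}
From (\ref{U}) we have $\nabla^\perp U=U^{-1}(1,\Gamma/r^2)$ and
${\cal V}_2-\Gamma{\cal V}_1/r^2=r^2U(UU_\xi)_\xi$. Hence, for every $Z$,
\begin{equation}
\label{ER}
E_1=\kappa\Big(\frac U\ell{\cal R}_1+F\Big),\qquad
E_2=\frac\kappa\ell\Big({\cal R}_2-\frac{\Gamma}{r^2}{\cal R}_1\Big)
+\frac{\Pi_\sigma}{\ell}\,,
\end{equation}
and it is enough to solve ${\cal R}=0$.

\begin{lemma}
There are $d_0$, $\kappa$, $\rho_0$ and smooth profiles $\chi_0$, $\Gamma_0$ on
$|\rho|\le\rho_0$ such that:

{\rm(a)} $E(\chi_0,\Gamma_0)$ is independent of $\theta$.

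{\rm(b)} Let $E'$ be the linearization of $E$ there. For any smooth periodic
right side, $E'(\chi,\Gamma)=e$ can be solved up to terms independent of
$\theta$. The solution is given on each torus by a linear operator that is
continuous on $C^\infty$ and smooth in $\rho$.

{\rm(c)} There is a neighbourhood ${\cal O}$ of the identity in $SO(3)$ such that
for $Q\in{\cal O}$, ${\sf H}^Q=Q{\sf H}Q^T$, $|\rho|\le\rho_0$ and all odd
$n\ge3$,
\begin{equation}
\label{pos}
\oint\!\!\oint\la\gamma^n\ra_\theta\;r\ell d\dd\sigma\dd\phi>0
\quad\mbox{for}\quad\gamma={\sf H}^Q_{xy}\quad\mbox{and}\quad
\gamma={\sf H}^Q_{xy}-{\sf H}^Q_{yx}\,.
\end{equation}
\end{lemma}

\noindent{\it Proof.} For small $\kappa$ we use the method of averaging, and an
overbar denotes the average over $\sigma$. We start on the torus $\rho=0$, where
$r=2+\cos\sigma$. In the first two steps (\ref{con}) is ignored and $\Pi$ is
prescribed,
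\begin{equation}
\Pi_0=\textstyle\frac12r^2+\delta\,{\rm e}^{-1/(r-2)}\quad(r>2),\qquad
\Pi_0=\frac12r^2\quad(r\le2)\,.
\end{equation}
Here $\delta>0$ is small, and $Z$ takes values in the closed disc $\Delta$ of
radius $\delta/2$ about $(\delta,0)$. For $Z=Z(\xi)$ the averaged equation
$\overline{\cal N}=0$ reads
\begin{equation}
\label{avg}
\overline{\cal V}(Z)+\nabla^\perp\Phi(Z)=0,\qquad\Phi=\Phi_F=\overline{FU}\,.
\end{equation}

{\it Step 1: the functions $\Phi_F$, with $F$ smooth, are dense in every
$C^m(\Delta)$.} A continuous linear functional ${\cal T}$ that annihilates them
annihilates $U(\sigma,\cdot)$ for each $\sigma$. The function
\begin{equation}
\Theta(r,Y)={\cal T}\big[(r^2+2Y+2B-\Gamma^2/r^2)^{1/2}\big]
\end{equation}
is real analytic for $0.9<r<3.1$, $Y>-0.1$, and vanishes on the curve
$Y=\delta{\rm e}^{-1/(r-2)}$, $2<r<3$. If $\Theta\not\equiv0$, then near $(2,0)$
we can write $\Theta=Y^j\Theta_1$ with $j\ge0$, $\Theta_1$ analytic and
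$\Theta_1(r,0)\not\equiv0$. But then $\Theta_1(r,0)=O({\rm e}^{-1/(r-2)})$ as
$r\downarrow2$, which is impossible. So $\Theta\equiv0$. The binomial expansion
for large $Y$ shows that ${\cal T}$ annihilates all powers of $2B-\Gamma^2/r^2$
for all these $r$, and hence all polynomials in $\Gamma^2$ and $B$. These are
dense because $\Gamma>0$ on $\Delta$. Thus ${\cal T}=0$, and the Hahn--Banach
theorem gives the claim.

{\it Step 2: a skewed solution of the averaged equation.} Let
$Z\wedge Y=Z_1Y_2-Z_2Y_1$, so that
$Z_\xi\wedge\nabla^\perp\Phi(Z)=-{\rm d}\Phi(Z)/{\rm d}\xi$. Suppose that $Z(\xi)$
is a smooth simple closed curve with $Z_\xi\ne0$. Then a smooth field $Y(\xi)$ has
the form $\nabla^\perp\Phi(Z)$ with a smooth $\Phi$ if and only if
\begin{equation}
\label{hyp}
\oint Z_\xi\wedge Y\dd\xi=0\,.
\end{equation}
Indeed, (\ref{hyp}) allows the tangential derivative of $\Phi$ to be integrated
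along the curve, and the normal derivative can be prescribed freely in a tubular
neighbourhood. Such a curve therefore solves (\ref{avg}) with some smooth $\Phi$
as soon as
\begin{equation}
I(Z)=\oint Z_\xi\wedge\overline{\cal V}(Z)\dd\xi=0\,.
\end{equation}
With a small amplitude $a>0$ and a smooth periodic $\mu(\xi)>0$ we take
\begin{equation}
\label{Zstar}
Z_*=(\delta,0)+a\big(-\sin\xi-\textstyle\frac14\sin2\xi,\;\delta\mu g\big),\qquad
g=\cos\xi+\frac12\cos2\xi\,.
\end{equation}
The function $g$ has exactly two zeros, both simple. Between them $\Gamma_*$ is
strictly monotonic, since $\Gamma_{*\xi}=-ag$. The component $B_*$ has opposite
signs on the two arcs and a non-zero derivative at their ends. So the curve is
simple and $Z_{*\xi}\ne0$. We have
$\overline{\cal V}(Z_*)=C_1Z_{*\xi\xi}+O(a^2)$, where $C_1>0$ is the value of
$\overline{r^2U}$ at $(\delta,0)$. Integration by parts gives
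\begin{equation}
\label{I}
a^{-2}I(Z_*)=-2\delta C_1\oint\mu\,g\,g_{\xi\xi}\dd\xi+O(a)\,,
\end{equation}
with a remainder that is smooth in $a$ and $\mu$. The product $gg_{\xi\xi}$ is
negative at $\xi=0$ and positive at $\xi=\pi$. We can thus fix $\mu>0$,
independently of $\delta$, so that the integral vanishes. The derivative of
(\ref{I}) with respect to a constant added to $\mu$ is
$2\delta C_1\oint g_\xi^2\dd\xi+O(a)>0$. After adding a constant of size $O(a)$ we
therefore have $I(Z_*)=0$ and $I'(Z_*)\ne0$. Let $\Phi_*$ be a function with which
$Z_*$ solves (\ref{avg}).

Let $H^m$ be the Sobolev spaces of periodic functions of $\xi$. The linearization
${\cal L}_*:H^3\to H^1$ of (\ref{avg}) with respect to $Z$ is a second order
operator with a positive scalar leading coefficient. Its range is closed and has
finite codimension. The range is not contained in the hyperplane (\ref{hyp}),
because
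\begin{equation}
\label{dI}
\oint Z_{*\xi}\wedge{\cal L}_*Y\dd\xi=I'(Z_*)Y\,.
\end{equation}
By Step 1 the fields $\nabla^\perp\Phi_F(Z_*)$ are dense in that hyperplane. So
finitely many of them, together with the range, span $H^1$. Now replace $\Phi_*$
by a $\Phi_F$ that is very close to it in $C^4(\Delta)$. The implicit function
theorem for surjective derivatives corrects $Z$ and finitely many coefficients of
$F$, and yields an exact solution $(Z^0,F^0)$ of (\ref{avg}). It is smooth, and
$Z^0$ is as close to $Z_*$ in $H^3$ as we wish.

{\it Step 3: choice of the tori.} Define $d_0=\la1/(rU)\ra_\xi$, evaluated with
$Z^0$ and $\Pi_0$. From now on $\Pi$ is the functional of $Z$ given by
(\ref{con}), which equals $\Pi_0$ at $Z^0$. This adds a compact term to the
linearization. The torque still drops out of
$\oint Z_\xi\wedge\overline{\cal N}\dd\xi$, as $\Pi$ is independent of $\xi$, so
that (\ref{dI}) holds at $Z^0$. Under the variation $Y=(0,a\delta g)$ used above,
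$\Pi$ varies by $O(a)$. Since $Z^0_\xi$ and $\partial{\cal V}/\partial\Pi$ are both
$O(a)$, this changes $I'Y$ by $O(a^3)$, whereas its main part is of order $a^2$.
Thus $I'(Z^0)\ne0$ for small $a$. As in Step 2, the derivative of
$\overline{\cal N}$ with respect to $(Z,F)$ maps $H^3\times{\cal F}$ onto $H^1$,
for some finite-dimensional space ${\cal F}$ of smooth torques.

{\it Step 4: removal of the averaging.} For functions periodic in $\sigma$ let
${\cal Y}=L^2_\sigma H^1$, and let ${\cal X}$ have the norm
$\|Z\|_{L^2_\sigma H^3}+\kappa^{-1}\|Z_\sigma\|_{\cal Y}$. For $\kappa\le1$ this
norm controls $\sup_\sigma\|Z\|_{H^2}$ uniformly. The map ${\cal N}$ is affine in
$Z_{\xi\xi}$, and $H^1$ is an algebra. Hence
${\cal N}:{\cal X}\times{\cal F}\to{\cal Y}$ is smooth, with second derivative
bounded independently of $\kappa$, as long as $F-F^0$ is bounded and $Z-Z^0$ is
small in $L^2_\sigma H^3\cap L^\infty_\sigma H^2$.

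Let ${\cal L}(\sigma)$ be the derivative of ${\cal N}$ with respect to $Z$ at
$(Z^0,F^0)$. Its principal part is $r^2U\partial_\xi^2$, so $C_0-{\cal L}$ is
coercive for a large constant $C_0$. Consider the periodic problem
\begin{equation}
\label{res}
\kappa^{-1}Z_\sigma+(C_0-{\cal L})Z=Y\,.
\end{equation}
When we take the $H^2$ product with $Z$ and integrate over $\sigma$, the first term
drops out. Galerkin approximation then gives a unique solution $Z=J_\kappa Y$,
with $J_\kappa:{\cal Y}\to{\cal X}$ bounded uniformly in $\kappa$. For
$\|Y\|_{\cal Y}\le1$, the difference $Z-\overline Z$ is $O(\kappa)$ in
$L^2_\sigma H^1$ by Poincar\'e's inequality, and hence $O(\kappa^{1/2})$ in
$L^2_\sigma H^2$ by interpolation. The average of (\ref{res}) is
$(C_0-\overline{\cal L})\overline Z=\overline Y+\overline{{\cal L}(Z-\overline Z)}$,
and its last term is $O(\kappa^{1/2})$ in $L^2$. So $J_\kappa$ converges in the
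operator norm of ${\cal Y}$ to $J_0$, where
$J_0Y=(C_0-\overline{\cal L})^{-1}\overline Y$.

With the substitution $Z=J_\kappa Y$, the linearization of ${\cal R}$ becomes
\begin{equation}
(Y,F)\mapsto Y-C_0J_\kappa Y-F\,\nabla^\perp U,\qquad
{\cal Y}\times{\cal F}\to{\cal Y}\,.
\end{equation}
At $\kappa=0$ this map is onto. Its average is
$-\overline{\cal L}J_0Y-\overline{F\nabla^\perp U}$, which takes every value by
Step 3, and $Y-\overline Y$ is still free. It follows that for small $\kappa$ the
linearization has a right inverse ${\cal Y}\to{\cal X}\times{\cal F}$ that is
bounded uniformly in $\kappa$.

The function $Z^1=\int_0^\sigma{\cal N}(Z^0,F^0)\dd\sigma$ is periodic by
(\ref{avg}), and ${\cal R}(Z^0+\kappa Z^1,F^0)=O(\kappa)$ in ${\cal Y}$. The
linearization at this point differs by $O(\kappa)$ from the one just treated. The
contraction principle gives an exact zero of ${\cal R}$ at a distance $O(\kappa)$
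from it, at which the linearization is still onto. We fix $\kappa$. The implicit
function theorem then continues $Z$, $F$ and the right inverse smoothly to
$|\rho|\le\rho_0$.

By interpolation $Z$ and $Z_\xi$ are H\"older continuous. The system has the scalar
principal part $\kappa^{-1}\partial_\sigma-\ell r^2U\partial_\xi^2$, and $\Pi$ is
as regular in $\sigma$ as $Z$. Parabolic Schauder estimates thus show that the
solution and its $\rho$ derivatives are smooth, and that the right inverse and its
$\rho$ derivatives are continuous on $C^\infty$. Statement (a) follows from
(\ref{ER}). Statement (b) follows by differentiating (\ref{ER}). The variation of
the change of variable contributes nothing on the right side, because ${\cal R}=0$
and the other terms do not depend on $\xi$.

{\it Step 5: the signs.} In the variable $\xi$ we have
${\sf H}=U(rU_\xi{\bf t}+\Gamma_\xi{\bf e}_\phi)\otimes{\bf n}$, with
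$UU_\xi=B_\xi-\Gamma\Gamma_\xi/r^2$, and $r\ell d\dd\theta=(\ell/U)\dd\xi$. Choose
$\delta$, $a$, $Z^0-Z_*$, $\kappa$, $\rho_0$ and ${\cal O}$ small in this order. By
(\ref{Zstar}), the weight $\ell/U$ is then uniformly as close as we wish to $1/r$,
and ${\sf H}^Q/a$ to $-rg\,{\bf e}_\phi\otimes{\bf n}$, both taken at $\rho=0$. The
two functions $\gamma/a$ approach
\begin{equation}
\label{model}
g(\xi)(2+\cos\sigma)\cos\sigma\,\sin^2\phi\qquad\mbox{and}\qquad
g(\xi)(2+\cos\sigma)\cos\sigma\,.
\end{equation}
Let $n\ge3$ be odd. Then $\oint g^n\dd\xi>0$, because the Fourier coefficients of
$g$ are non-negative and $1+1-2=0$. Also
$\oint(2+\cos\sigma)^{n-1}\cos^n\sigma\dd\sigma>0$ by the binomial theorem. So
(\ref{pos}) holds for the functions (\ref{model}) with weight $1/r$.

It remains to treat all $n$ with one choice of the parameters. Both functions
(\ref{model}) have maximum $9/2$ and minimum $-9/4$. Any function within $1/4$ of
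them is at least $4$ on a fixed set of positive measure and nowhere below $-5/2$.
This gives (\ref{pos}) for all odd $n$ above a fixed order. The finitely many other
orders follow by continuity. \eop

\section{Solutions at finite viscosity}
The profiles are now corrected to high order in $h$, and the force is defined as
the remainder in (\ref{ns}). The sign of $h$ in (\ref{phase}) is still free, and
the two choices give rings with opposite skewness. We abbreviate
$e_\nu=\nu^{1/2}|\ln\nu|$.

\begin{lemma}
For small $\nu$ there are smooth steady solutions
$({\bf u}^\pm_\nu,p^\pm_\nu,{\bf f}^\pm_\nu)$ of {\rm(\ref{ns})}, supported in
$|{\bf x}|<4$, with ${\bf u}^\pm_\nu$ and $\nu^{1/2}\nabla{\bf u}^\pm_\nu$
uniformly bounded. In every $C^m$ one has ${\bf f}^\pm_\nu={\bf f}_0+O(e_\nu)$,
where ${\bf f}_0$ is smooth and independent of $\nu$ and of the sign. The integrals
of ${\bf x}\otimes{\bf u}^\pm_\nu$ and ${\bf u}^\pm_\nu\otimes{\bf u}^\pm_\nu$
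converge, with error $O(e_\nu)$, to limits independent of the sign. Finally,
\begin{equation}
\label{Mn}
\int(\nu^{1/2}\nabla{\bf u}^\pm_\nu)^{\otimes n}\dd{\bf x}
=(\pm1)^n{\sf M}_n+O(e_\nu),\qquad
{\sf M}_n=\int(\kappa\Lambda^3)^{n/2}\la{\sf H}^{\otimes n}\ra_\theta\dd{\bf x}\,.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Put $L=\ln(1/\Lambda)$. We call a smooth periodic function of
$(\rho,\sigma,\theta)$, $|\rho|<\rho_0$, {\it moderate} if each of its derivatives
is bounded by a constant times a power of $L$. The functions $\Lambda_\rho/\Lambda$
and $h_\rho/h=-\Lambda_\rho/(2\Lambda)$ are moderate. Products, derivatives and the
operator of Lemma 1(b) preserve this class. Take (\ref{ansatz}) with
\begin{equation}
\chi=\sum_{j=0}^Mh^j\chi_j,\qquad\Gamma=\sum_{j=0}^Mh^j\Gamma_j,\qquad
p=\Lambda^2\sum_{j=0}^Mh^{j+1}p_j
\end{equation}
and moderate coefficients. Since $\Psi_\sigma$ and $p$ carry a factor $h$, and
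$\nu=\kappa\Lambda h^2$, no negative powers of $h$ appear in the finite sum
\begin{equation}
\label{sum}
({\bf u}\cdot\nabla){\bf u}+\nabla p-\nu\nabla^2{\bf u}
=\Lambda^2\sum_{j\ge0}h^j{\bf R}_j\,.
\end{equation}
The ${\bf R}_j$ have moderate components that depend neither on $\nu$ nor on the
sign.

The components of ${\bf R}_0$ along ${\bf e}_\phi$ and ${\bf t}$ are independent of
$\theta$ by Lemma 1(a). For $1\le j\le M$, the pair
$(r{\bf R}_j\cdot{\bf e}_\phi,{\bf R}_j\cdot{\bf t})$ equals $E'(\chi_j,\Gamma_j)$
plus terms built from coefficients of lower index. Lemma 1(b) makes it independent
of $\theta$. For $0\le j\le M$, the component ${\bf R}_j\cdot{\bf n}$ equals
$d^{-1}\partial_\theta p_j$ plus terms that are known by then. An integration in
$\theta$ gives a periodic $p_j$ that removes its oscillating part. By induction,
${\bf R}_0,\dots,{\bf R}_M$ are independent of $\theta$. The field
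${\bf f}_0=\Lambda^2{\bf R}_0$, extended by zero, is smooth.

Next multiply $\Lambda\Gamma$, $\Lambda h\chi$, $p$ and the integrand in
(\ref{ansatz}) by $\zeta(\Lambda/\nu)$, where the smooth function $\zeta$ is zero
below 1 and one above 2. The velocity stays solenoidal and vanishes outside the
shell. Define ${\bf f}^\pm_\nu$ as the left side of (\ref{sum}) for these fields,
so that (\ref{ns}) holds exactly.

On the support of the fields, $|h|\le\kappa^{-1/2}$ and $L\le|\ln\nu|$. A spatial
derivative costs a power of $L$, and an additional factor $|h|^{-1}$ only if the
term depends on $\theta$. Where $\Lambda\ge2\nu$, we obtain for $m\le M$
\begin{equation}
|\nabla^m({\bf f}^\pm_\nu-{\bf f}_0)|\le C\Lambda^2L^C\big(|h|+|h|^{M+1-m}\big)
\le C'\nu^{1/2}\Lambda^{3/2}L^C\le C_M\nu^{1/2}\,.
\end{equation}
Where $\nu\le\Lambda\le2\nu$ we have $|h|\asymp1$. There all derivatives of the
velocity are $O(\nu L^C)$, and those of ${\bf f}^\pm_\nu$ and ${\bf f}_0$ are
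$O(\nu^2L^C)$. Where $\Lambda\le\nu$ only ${\bf f}_0$ remains, with derivatives of
size $O(\Lambda^2L^C)=O(\nu)$. In the same way, both formulae for ${\bf u}$ and
$\nu^{1/2}\nabla{\bf u}$ in (\ref{lead}), evaluated with $\chi_0$ and $\Gamma_0$,
hold everywhere with errors at most $C_M\nu^{1/2}$, because
$\Lambda|h|L^C\le C\nu^{1/2}$. We let $M=M(\nu)$ tend to infinity so slowly that
$C_M\le|\ln\nu|$. All these errors are then $O(e_\nu)$.

It remains to integrate terms $\Lambda^\alpha A(\rho,\sigma,\phi,\theta(\rho))$
with $\alpha\ge1$ and $A$ smooth. Write $A=\la A\ra_\theta+\partial_\theta\tilde A$
with periodic $\tilde A$, and use
$\partial_\theta\tilde A=h({\rm d}\tilde A/{\rm d}\rho-\partial_\rho\tilde A)$.
Since $\Lambda^\alpha h=\pm(\nu/\kappa)^{1/2}\Lambda^{\alpha-1/2}$, one integration
by parts in $\rho$ shows that the oscillating part contributes $O(\nu^{1/2})$. This
proves the statements on the integrals. \eop

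\section{Energy balance and second order moments}
The rings are placed in slabs of uniform velocity, and the shear is carried by the
layers between them. Let $W(y)$ be smooth and odd, with $W=0$ for $|y|\le4$ and
$W(y+10)=W(y)+10$. Let $\psi=\psi_0(y)\sin(\pi jz/5)$, where $j$ is a positive
integer and $\psi_0$ is smooth, has period 10 and vanishes for $|y|\le4$. The
background flow, which contains streamwise vortices and streaks, is
\begin{equation}
{\bf u}_b=SW(y)\,{\bf e}_x+c\,{\bf v},\qquad
{\bf v}=(-\partial_z\psi,\;\partial_z\psi,\;-\partial_y\psi)\,.
\end{equation}
It solves (\ref{ns}) with zero pressure and the smooth periodic force
$({\bf u}_b\cdot\nabla){\bf u}_b-\nu\nabla^2{\bf u}_b$. We normalize
$\la(\partial_z\psi)^2\ra=1$ and take $j$ so large that
$\la|{\bf v}|^2\ra=2+\la(\partial_y\psi)^2\ra<S^*_\infty$.

Each slab $|y-10k|\le4$, with integer $k$, moves rigidly with velocity
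$10kS\,{\bf e}_x$. In its mid-plane we take a square lattice of spacing 10 that
moves with it and has an independent, uniformly distributed offset in $x$ and $z$.
At each site we add a ring with velocity and force
\begin{equation}
\label{scaled}
V\,Q\,{\bf u}^s_{\nu/V}(Q^T{\bf x}),\qquad
V^2Q\,{\bf f}^s_{\nu/V}(Q^T{\bf x})\,,
\end{equation}
and pressure $V^2p^s_{\nu/V}(Q^T{\bf x})$, where ${\bf x}$ is measured from the
site. This is a solution with viscosity $\nu$. The rings are disjoint, so by
Galilean invariance the sum solves (\ref{ns}) exactly.

The triples $(Q,V,s)$ at different sites are independent and identically
distributed. The rotation $Q$ is uniform on $SO(3)$, and the speed $V>0$ is
independent of $Q$. The sign $s=\pm1$ may be correlated with both. In this section
$V$ takes finitely many values that do not depend on $\nu$.

Finally we displace the whole flow by $(Sy_0t,y_0,z_0)$ and add the velocity
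$Sy_0{\bf e}_x$, with $y_0$ and $z_0$ independent and uniform in $[0,10]$. This is
another Galilean transformation. The one-time law of $({\bf u}',p,{\bf f})$ is now
translation invariant. It is independent of time, because the evolution only
changes the uniformly distributed offsets. A translation by 10 in $y$ shifts the
independent slabs, so an invariant event depends on $(y_0,z_0)$ alone and is then
trivial. This is ergodicity. Moreover $\la{\bf u}'\ra=0$, since $W-y$ and ${\bf v}$
have zero mean and a solenoidal field of compact support has zero integral. We have
obtained a stationary homogeneous shear flow.

The background has bounded gradient. Lemma 2 and (\ref{scaled}) therefore give
\begin{equation}
\label{master}
\la(\nu^{1/2}\nabla{\bf u}')^{\otimes n}\ra
=10^{-3}\,\mathbb{E}\big[s^nV^{3n/2}\,{\sf M}_n^Q\big]+O(e_\nu)\,,
\end{equation}
where $\mathbb{E}$ is the average over $(Q,V,s)$ and ${\sf M}_n^Q$ is the rotated
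tensor. For even $n$ the sign drops out, and the limit is isotropic. Because
${\sf H}\not\equiv0$, the case $n=2$ shows that $\epsilon\to\epsilon_0>0$, where
$\epsilon_0$ does not depend on $S$, on $c$ or on the law of the signs. With
${\rm tr}\,{\sf H}={\rm tr}\,{\sf H}^2=0$, isotropy yields the familiar values
\begin{equation}
\label{second}
\nu\la(\partial u'_x/\partial x)^2\ra\to\frac{\epsilon_0}{15},\qquad
\nu\la(\partial u'_x/\partial y)^2\ra\to\frac{2\epsilon_0}{15},\qquad
\nu\la\omega_z^2\ra\to\frac{\epsilon_0}{3}\,.
\end{equation}

By Lemma 2 the Reynolds stress of the rings tends to an isotropic tensor, whose
trace $q_r^2>0$ is also independent of $S$, $c$ and the signs. The cross terms
between a ring and $S(W-y){\bf e}_x$ involve
$\int{\bf x}\otimes{\bf u}^\pm_\nu\dd{\bf x}$. This tensor is traceless by
incompressibility, so the rotational average of its limit vanishes. The cross terms
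with ${\bf v}$ vanish on averaging over $z$. Consequently
\begin{equation}
\label{balance}
\left.\begin{array}{c}
P-\epsilon=c^2\big(S-\nu\la|\nabla{\bf v}|^2\ra\big)-\epsilon_0+O(e_\nu),\\[4pt]
q^2=q_r^2+S^2\la(W-y)^2\ra+c^2\la|{\bf v}|^2\ra+O(e_\nu)\,,
\end{array}\right\}
\end{equation}
with remainders that do not depend on $c$. We choose
$c=(\epsilon_0/S)^{1/2}+O(e_\nu)$ such that $P=\epsilon$ exactly. The force then
does no net work on the fluctuations, and
\begin{equation}
S^*\to\la|{\bf v}|^2\ra+\frac{S}{\epsilon_0}\big[q_r^2+S^2\la(W-y)^2\ra\big]\,.
\end{equation}
As $S$ runs from zero to infinity, the right side increases from
$\la|{\bf v}|^2\ra$ to infinity. We fix $S$ so that it equals $S^*_\infty$. Since
$\la(u'_x)^2\ra$ has a positive limit, (\ref{second}) gives
$R_\lambda\asymp\nu^{-1/2}$. This proves part (ii) of Theorem 1 for any law of the
signs. Part (i) follows from Lemma 2, because the limiting force does not involve
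the signs.

\section{Higher order derivative moments}
We now choose the speeds and signs. The two families of Theorem 1 share the same
positions, rotations and speeds. The quantity $V^3$ takes the values $T_i=i$,
$i=1,\dots,k$, with equal probability, where $k=(N-1)/2$.

In family I the sign is an independent fair coin. All odd limits in (\ref{master})
then vanish, and the limit is isotropic at every order.

In family A the sign is fair unless $Q\in{\cal O}$. For $Q\in{\cal O}$ and
$V^3=T_i$ its conditional mean is
\begin{equation}
s_i=T_i^{-3/2}\prod_{j\ne i}(T_i-T_j)^{-1}\in[-1,1]\,.
\end{equation}
The even limits are unchanged, and the first moment vanishes by homogeneity. For
odd $n\ge3$, the limit in (\ref{master}) is
\begin{equation}
\label{odd}
\frac{10^{-3}}{k}\,b_n\int_{\cal O}{\sf M}_n^Q\dd Q,\qquad
b_n=\sum_{i=1}^k\frac{T_i^{(n-3)/2}}{\prod_{j\ne i}(T_i-T_j)}\,.
\end{equation}
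The number $b_n$ is the divided difference of order $k-1=(N-3)/2$ of the monomial
$T^{(n-3)/2}$ at positive nodes. It is zero for $n<N$ and positive for $n\ge N$.
This proves part (iii). By (\ref{pos}), (\ref{Mn}) and (\ref{odd}), the moment
$\nu^{n/2}\la G^n\ra$ has a positive limit for both choices of $G$ and every odd
$n\ge N$. The variance is given by (\ref{second}), and $\nu^{1/2}G$ is uniformly
bounded. Part (iv) follows, and Theorem 1 is proved. \eop

For Theorem 2 we add rare fast rings, in the spirit of Landau's remark that
large-scale fluctuations of the dissipation affect small-scale moments (see Frisch
1995). Put $V_1=\nu^{-\beta/3}$. With probability $1-V_1^{-3n_0/2}$ a ring has
$V=1$ and a fair sign. Otherwise it has $V=V_1$, with $s=+1$ if $Q\in{\cal O}$ and
a fair sign if $Q\notin{\cal O}$. Lemma 2 applies to the fast rings because
$\nu/V_1\to0$.

The fast rings contribute at most $O(V_1^{4-3n_0/2})$ to the velocity moments up to
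fourth order, to $\nu\la(\nabla{\bf u}')^{\otimes2}\ra$ and to each
$\la|\nabla^m{\bf f}|^2\ra$. This tends to zero since $n_0\ge3$. Hence
(\ref{second}) and (\ref{balance}) remain valid with remainders $o(1)$, and $c$ and
$S$ are chosen as before. For $n\ge3$, Lemmas 1(c) and 2 give
\begin{equation}
\nu^{n/2}\la G^n\ra=A_n\,[1+o(1)]+O(e_\nu)+[B_n+o(1)]\,V_1^{3(n-n_0)/2}\,,
\end{equation}
where $B_n>0$ for all $n$, $A_n>0$ for even $n$ and $A_n=0$ for odd $n$. We have
$V_1^{3/2}\asymp R_\lambda^\beta$ and $e_\nu\asymp R_\lambda^{-1}\ln R_\lambda$.
The condition $\beta(n_0-3)<1$ thus makes $e_\nu$ negligible against the last term.
This is (\ref{growth}), and Theorem 2 is proved. \eop

The flows differ from laboratory turbulence in several respects, and we make no
claim that they are stable. The force is designed. It does no net work, but it
transfers energy from the streamwise vortices to the rings. The gradients reside in
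sheets whose thickness is of the order of the Taylor microscale, and there is no
inertial range. In family I the longitudinal skewness tends to zero along with all
other odd moments. The sign of the sawtooth is selected by a vanishing part of the
force and not by the mean shear, and the exponents in Theorem 2 are prescribed and
not predicted. Whether flows that develop from generic data become locally
isotropic is not decided here.

In summary, local isotropy does not follow from the Navier--Stokes equations together
with stationarity, homogeneity, ergodicity, smooth large-scale driving, finite
dissipation, $P=\epsilon$ and $S\tau_\eta\to0$ at bounded $S^*$. It does not follow
even if isotropy is known at all even orders and at any finite number of odd ones.
Two flows whose forces differ by $O(R_\lambda^{-1}\ln R_\lambda)$ in every
derivative can differ by a fixed amount in their derivative skewness. A derivation
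of the return to isotropy must therefore use a further ingredient, such as the
stability of the statistical state.

\end{document}
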